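\documentclass[hidelinks]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}

\title{A short proof of universality for graphs with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon, Dodson, Jackson, McCarty, Nenadov and Southern showed that, for every rational $d>1$, some graph with
$$
    O_d\left( n^{2 - 1/(\lceil d \rceil + 1)} \right)
$$
edges contains all $n$-vertex graphs of density at most $d$. We give a short elementary proof. The host graph is explicit, the embedding is chosen by independent coin tosses, and the analysis is a single moment estimate. The argument in fact gives the optimal order $n^{2-1/d}$ up to a polylogarithmic factor. Separately, we give a short version, for graphs, of the recent argument of Chen, Hou and Liu which attains the optimal order.
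\end{abstract}

\section{Introduction}

Let $\cH$ be a finite family of graphs. A graph is \emph{$\cH$-universal} if it has a subgraph isomorphic to each member of $\cH$, and the basic question is how few edges such a graph can have. This has been studied for trees \cite{chung78,chung83,friedman87}, planar graphs \cite{babai82,bhatt89}, graphs with bounded degree \cite{alon07,alon08,alon01} and graphs with bounded degeneracy \cite{allen23}, among others.

Alon, Dodson, Jackson, McCarty, Nenadov and Southern \cite{adjmns} considered a common generalisation of these families. Write
$$
    m(H) = \max \left\{ \frac{e(H')}{v(H')} \colon H' \subseteq H,\ v(H') \ge 1 \right\}
$$
for the \emph{density} of $H$, and $\cH_d(n)$ for the family of $n$-vertex graphs with $m(H) \le d$. They showed that for rational $d>1$ an $\cH_d(n)$-universal graph needs $\Omega(n^{2-1/d})$ edges, and conjectured that this order suffices. Their main result is the following.

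\begin{theorem}[{\cite[Theorem 1.3]{adjmns}}] \label{thm:main}
    Let $d > 1$ be rational. For every $n$ there is an $\cH_d(n)$-universal graph with $O_d\left(n^{2 - 1/(\lceil d \rceil + 1)}\right)$ edges.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. With no extra work, the proof yields a stronger bound.

\begin{theorem} \label{thm:log}
    Let $d = a/b$, where $a \ge b \ge 1$ are integers. For every $n \ge 2$ there is an $\cH_d(n)$-universal graph with $O(n)$ vertices and
    $$
        O\left( n^{2 - 1/d} \log^{b + 2/d} n \right)
    $$
    edges, where the implied constants depend only on $a$ and $b$.
\end{theorem}

To deduce Theorem \ref{thm:main}, take $a = \lceil d \rceil$ and $b = 1$. Then $\cH_d(n) \subseteq \cH_a(n)$ and $n^{2-1/a} \log^{1+2/a} n = O(n^{2 - 1/(a+1)})$.

Bounds close to $n^{2-1/d}$ were first obtained for subfamilies of $\cH_d(n)$. Allen, B\"ottcher and Liebenau \cite{allen23} came within a polylogarithmic factor for $d$-degenerate graphs. For the members of $\cH_d(n)$ with bounded maximum degree, \cite[Theorem 1.4]{adjmns} loses a factor of $2^{O(\sqrt{\log n})}$, which Nenadov \cite{nenadov24} reduced to $O(\log^{1/d} n)$, and \cite[Theorem 1.5]{adjmns} loses only a constant when $d$ is an integer. Theorem \ref{thm:log} contains \cite[Theorem 1.4]{adjmns} and needs no degree assumption. Very recently, Chen, Hou and Liu \cite{chl} proved the conjecture.

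\begin{theorem}[\cite{chl}] \label{thm:optimal}
    Let $d > 1$ be rational. For every $n$ there is an $\cH_d(n)$-universal graph with $O_d(n^{2 - 1/d})$ edges.
\end{theorem}

Their result also covers hypergraphs and gives a host with exactly $n$ vertices. We do not consider these two extensions.

We now compare the proofs. Each begins by covering $H$ with \emph{pseudoforests}, that is, graphs with at most one cycle in each component, or with close relatives of them. Every pseudoforest supplies one coordinate of the embedding, and the difficulty is to prevent many vertices from agreeing in all coordinates. The proof of Theorem \ref{thm:main} in \cite{adjmns} does this with discrepancy theory. After moving a separator to a set of dominating vertices, it balances each coordinate against all earlier ones, using an iterated form of the rounding method of Beck and Fiala \cite{beckfiala}. Chen, Hou and Liu work one level at a time with the same partition lemma, together with vertex weights obtained from a potential function argument.

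Our proof of Theorem \ref{thm:log} does no balancing. We cut each pseudoforest recursively, toss a coin for every piece, and label a vertex by the outcomes for the pieces that contain it. Different pseudoforests are treated independently. The interaction between the coordinates is then handled by the inequality of arithmetic and geometric means. No discrepancy theory, matroids or expanders are involved.

Several ingredients come from earlier work. Product hosts with randomly chosen coordinates were used by Alon and Capalbo \cite{alon07}, and the covering by pseudoforests and the rule that $b$ out of $a$ coordinates decide adjacency are as in \cite{adjmns}. Embedding along a recursive separator decomposition is classical \cite{babai82,bhatt89,chung78}. Nenadov \cite{nenadov24}, following Rao and Regev \cite{rao17}, used high moments to control branching random walks of bounded-degree trees on expanders. The new point is Lemma \ref{lemma:coins}, which replaces these walks by a simpler random map that is insensitive to degrees.

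Section \ref{sec:prelim} proves two standard facts about pseudoforests. Section \ref{sec:main} proves Theorem \ref{thm:log}, and hence Theorem \ref{thm:main}. Section \ref{sec:optimal} is not needed for either. It gives a short proof of Theorem \ref{thm:optimal} along the lines of \cite{chl}, and so also recovers \cite[Theorem 1.5]{adjmns} for $d \ge 2$.

\section{Preliminaries} \label{sec:prelim}

We quote only two results (see, e.g., \cite{lovasz86}). Hall's theorem says that a bipartite graph has a matching covering one side if every subset $Y$ of that side has at least $|Y|$ neighbours. K\H{o}nig's theorem says that the edges of a bipartite multigraph with maximum degree at most $a$ can be partitioned into $a$ matchings.

The first lemma is derived in \cite{adjmns} from the matroid partition theorem. We use the direct argument that also appears in \cite[Lemma 2.1]{chl}. The case $b=1$, which is all that Theorem \ref{thm:main} requires, goes back to Hakimi \cite{hakimi65}.

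\begin{lemma} \label{lemma:cover}
    Let $a \ge b \ge 1$ be integers and let $m(H) \le a/b$. Then there are spanning pseudoforests $H_1, \ldots, H_a \subseteq H$ such that every edge of $H$ lies in exactly $b$ of them.
\end{lemma}
\begin{proof}
    Take $b$ copies of every edge and $a$ copies of every vertex. Any $s$ edges of $H$ cover at least $bs/a$ vertices, so by Hall's theorem the copies of the edges can be matched to distinct copies of their endpoints. Identifying copies turns this matching into a bipartite multigraph between $E(H)$ and $V(H)$, with degrees $b \le a$ on the first side and at most $a$ on the second. Split it into $a$ matchings by K\H{o}nig's theorem, and let $H_i$ consist of the edges of $H$ covered by the $i$-th one. The edges of $H_i$ are matched to distinct endpoints, so no component of $H_i$ has more edges than vertices.
\end{proof}

The second lemma is a form of the usual separator lemma for trees (see, e.g., \cite[Lemma 2.2]{alon02}). In Section \ref{sec:main} all weights equal $1$.

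\begin{lemma} \label{lemma:cut}
    Let $F$ be a pseudoforest whose vertices have positive weights with sum $w$, and let $t > 0$. Then one can delete at most $2w/t$ vertices so that every remaining component has weight at most $t$.
\end{lemma}
\begin{proof}
    At most $w/t$ components weigh more than $t$. In each of them delete a vertex of the cycle, if there is one. The components that still weigh more than $t$ are trees, which we root. As long as such a tree remains, choose a lowest vertex $v$ whose subtree weighs more than $t$. Delete $v$ and set aside the subtrees of its children, each of which weighs at most $t$. Every such step disposes of weight more than $t$, so there are at most $w/t$ steps.
\end{proof}

\section{Graphs with bounded density} \label{sec:main}

Let $a$ and $k$ be positive integers and put $q = 2^a$. Let $W$ be the set of binary words of length at most $k$, including the empty word, so that $2^k \le |W| < 2^{k+1}$. Two words are \emph{comparable} if one is a prefix of the other; in particular, equal words are comparable. We write $\phi|_S \equiv x$ if $\phi(u) = x$ for all $u \in S$.

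\begin{lemma} \label{lemma:coins}
    For every $n$-vertex pseudoforest $F$ there is a random map $\phi \colon V(F) \to W$ which always sends adjacent vertices to comparable words, and satisfies
    $$
        \sum_{v \in V(F)} \Pr\big[\, \phi(v) = x \;\big|\; \phi|_S \equiv x \,\big]^a \le 2q \left( \frac{n}{q^k} + k|S| \right)
    $$
    for all $x \in W$ and $S \subseteq V(F)$ with $\Pr[\phi|_S \equiv x] > 0$.
\end{lemma}
\begin{proof}
    We cut $F$ into nested \emph{pieces}. The only piece of depth $0$ is $V(F)$. For $j = 0, \ldots, k$ and each piece $P$ of depth $j$, apply Lemma \ref{lemma:cut} to $F[P]$ with $t = q^{k-j-1}$. The deleted vertices are said to have depth $j$, and the vertex sets of the remaining components are pieces of depth $j+1$. For $j = k$ we have $t < 1$ and nothing remains, so every vertex has a depth. Pieces of different depths count as different, even if they are equal as sets.

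    A piece of depth $\ell \ge 1$ has at most $q^{k - \ell}$ vertices. Moreover, the pieces of depth $j$ are disjoint, so summing the bound of Lemma \ref{lemma:cut} over those inside a piece $P$ of depth $\ell \le j$ shows that
    \begin{equation} \label{eq:count}
        P \text{ contains at most } 2|P|\, q^{j+1-k} \text{ vertices of depth } j.
    \end{equation}

    Give every piece of positive depth an independent, uniformly random bit. A vertex $v$ of depth $j$ lies in a chain of pieces $P_0 \supseteq P_1 \supseteq \dots \supseteq P_j$, and we let $\phi(v)$ be the word formed by the bits of $P_1, \ldots, P_j$. Two adjacent vertices stay in a common piece until one of them is deleted, so their words are comparable.

    Now fix $x$ and $S$, and let $j$ be the length of $x$. Only vertices of depth $j$ contribute to the sum. Call a piece \emph{exposed} if it has depth $0$ or meets $S$, and charge each vertex $v$ of depth $j$ to the last exposed piece $P$ in its chain. If $P$ has depth $\ell$, then the last $j - \ell$ bits of $\phi(v)$ are independent of $\phi|_S$. Hence $v$ contributes at most $(2^{\ell - j})^a = q^{\ell - j}$. By \eqref{eq:count}, the vertices charged to $P$ together contribute at most
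    $$
        2|P|\, q^{j+1-k} \cdot q^{\ell - j} = 2q \cdot \frac{|P|}{q^{k - \ell}}.
    $$
    This equals $2q \cdot n/q^k$ for the piece of depth $0$. It is at most $2q$ for each of the other exposed pieces, of which there are at most $k|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
    Let $k$ be the least positive integer with $n \le k^2 q^k$. Then $k = O(\log n)$ and $k^2 q^k \le 4qn$. Put $p = a(k+1)$ and $B = 8qp^2$. The graph $G$ has vertex set $W^a \times [B]$, and two distinct vertices $(\vx, s)$ and $(\vy, s')$ are adjacent if $x_i$ and $y_i$ are comparable for at least $b$ indices $i \in [a]$.

    We have $v(G) \le q^{k+1} B = O(n)$. A word has at most $k+1$ prefixes, so the proportion of comparable pairs in $W \times W$ is at most $(2k+2) 2^{-k}$. Since $2^{-kb} = q^{-k/d} \le (k^2/n)^{1/d}$, it follows that
    $$
        e(G) \le v(G)^2 \binom{a}{b} \left( \frac{2k+2}{2^k} \right)^b = O\left( n^{2 - 1/d} \log^{b + 2/d} n \right).
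    $$

    Let $H \in \cH_d(n)$, and take $H_1, \ldots, H_a$ from Lemma \ref{lemma:cover}. Let $\phi_1, \ldots, \phi_a$ be independent random maps given by Lemma \ref{lemma:coins} for these pseudoforests, and set $\phi = (\phi_1, \ldots, \phi_a) \colon V(H) \to W^a$. For every edge $uv$ of $H$, the tuples $\phi(u)$ and $\phi(v)$ are comparable in at least $b$ coordinates. It therefore suffices to show that, with positive probability, no tuple has more than $B$ preimages. Numbering the preimages of each tuple then gives an embedding of $H$ in $G$.

    Fix $\vx \in W^a$ and let $X = |\phi^{-1}(\vx)|$. Consider a set $S \subseteq V(H)$ with $|S| \le p$ and $\Pr[\phi|_S \equiv \vx] > 0$, and write $\pi_i(v) = \Pr\big[\phi_i(v) = x_i \;\big|\; \phi_i|_S \equiv x_i\big]$. Independence, the inequality of arithmetic and geometric means, and Lemma \ref{lemma:coins} give
    $$
        \E\big[X \;\big|\; \phi|_S \equiv \vx\big] = \sum_v \prod_{i=1}^a \pi_i(v) \le \frac{1}{a} \sum_{i=1}^a \sum_v \pi_i(v)^a \le 2q(k^2 + kp) \le \frac{B}{2}.
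    $$
    The variable $X^r$ counts the sequences $(v_1, \ldots, v_r)$ of vertices mapped to $\vx$. Writing $S = \{v_1, \ldots, v_r\}$ and omitting terms of probability zero, for $0 \le r < p$ we get
    $$
        \E[X^{r+1}] = \sum_{v_1, \ldots, v_r} \Pr[\phi|_S \equiv \vx] \cdot \E\big[X \;\big|\; \phi|_S \equiv \vx\big] \le \frac{B}{2}\, \E[X^r].
    $$
    Thus $\E[X^p] \le (B/2)^p$, and $\Pr[X > B] \le 2^{-p}$ by Markov's inequality. There are $|W|^a < 2^p$ choices of $\vx$, so the union bound completes the proof.
\end{proof}

\section{The optimal bound} \label{sec:optimal}

To remove the logarithmic factor, the bits have to be chosen more carefully. We follow the strategy of Chen, Hou and Liu \cite{chl}: give separator vertices large weights, and then balance the weight one level at a time. For graphs this can be done quickly. A single pass of Lemma \ref{lemma:cut} takes the place of the potential function in \cite[Lemma 2.2]{chl}, and by choosing one bit per level we only ever split a set in two. The splitting lemma and its proof are due to Beck and Fiala \cite{beckfiala} (see also \cite[Lemma 4.1]{adjmns}).

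\begin{lemma} \label{lemma:signs}
    Let $t>0$ and let $\vv_1, \ldots, \vv_r \in \mathbb{R}^s$ satisfy $\|\vv_i\|_1 \le t$. Then there are signs $z_1, \ldots, z_r \in \{-1, 1\}$ with $\left\| \sum_i z_i \vv_i \right\|_\infty \le 2t$.
\end{lemma}
\begin{proof}
    Start with $z_1 = \dots = z_r = 0$. Call an index $i$ \emph{free} if $|z_i| < 1$, and a coordinate $j$ \emph{heavy} if $\sum_{i \text{ free}} |v_{ij}| > t$. While free indices exist, they outnumber the heavy coordinates. We can therefore move the free variables along a line, keeping every heavy coordinate of $\sum_i z_i \vv_i$ fixed, until one of them first reaches $\pm 1$. Repeat until no index is free. At the first moment when a coordinate is not heavy, its value is still $0$. From then on only the variables that are free at that moment change, each by at most $2$, so its final absolute value is at most $2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
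    Write $d = a/b$ with $a > b$, and let $L = \lceil \log_2 n \rceil$. Fix real numbers $2^{1/d} < \alpha < \beta < 2$ and define the finite constants
    $$
        c_0 = \prod_{j \ge 1} \left( 1 + 2 (\alpha/\beta)^j \right), \qquad c = c_0 + 2 \sum_{j \ge 1} (\beta/2)^j.
    $$
    For $0 \le j \le L$, a \emph{label of rank $j$} is a function $x \colon \{j+1, \ldots, L\} \to \{-1, 1\}$. Two labels \emph{agree in class} $i \in [a]$ if they are equal at every position congruent to $i$ modulo $a$ at which both are defined. The graph $G$ has $\lfloor c (2/\alpha)^j \rfloor$ vertices for each label of rank $j$, and two vertices are adjacent if their labels agree in at least $b$ classes.

    At most $c\, 2^L \alpha^{-j}$ vertices of $G$ have a label of rank $j$. Among the pairs of labels of ranks $\ell \le j$, the proportion that agree in at least $b$ classes is at most $\binom{a}{b} 2^{-b \lfloor (L-j)/a \rfloor} = O(2^{(j-L)/d})$. As $\alpha > 2^{1/d}$, we obtain
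    $$
        e(G) = O\Big( 2^{L(2 - 1/d)} \sum_{\ell, j \ge 0} \alpha^{-\ell} \big( 2^{1/d} / \alpha \big)^j \Big) = O\left( n^{2 - 1/d} \right).
    $$

    Let $H \in \cH_d(n)$. Take $H_1, \ldots, H_a$ from Lemma \ref{lemma:cover}, and read their indices modulo $a$. Start with weight $1$ on every vertex. For $j = 1, \ldots, L$ in turn, apply Lemma \ref{lemma:cut} to all of $H_j$, with the current weights and $t = \beta^j$, and reset to $\alpha^j$ the weight of each vertex that the lemma would delete. Step $j$ multiplies the total weight by at most $1 + 2(\alpha/\beta)^j$, so the final weights $w$ satisfy $w(V(H)) \le c_0 2^L$. Say that $v$ has \emph{rank} $j$ if $w(v) = \alpha^j$, and let $V_j$ be the set of vertices of rank less than $j$. No vertex of $V_j$ was selected in step $j$ or later. Hence
    \begin{equation} \label{eq:light}
        w(K) \le \beta^j \quad \text{for every component } K \text{ of } H_j[V_j].
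    \end{equation}

    For $j = L, \ldots, 1$ in turn, we give every vertex of $V_j$ a sign in position $j$. In the end, each vertex will have a label of its own rank. Suppose the positions greater than $j$ have been filled. For a label $x$ of rank $j$, let $S_x$ be the set of vertices of rank at most $j$ whose signs in these positions are given by $x$, and put $\mu_j = \max_x w(S_x)$. If $j \ge 1$, associate with each component $K$ of $H_j[V_j]$ the vector $(w(K \cap S_x))_x$. By \eqref{eq:light}, Lemma \ref{lemma:signs} applies to these vectors with $t = \beta^j$, and we give each vertex the sign of its component. This splits every set $S_x \cap V_j$ into two parts whose weights differ by at most $2\beta^j$. Consequently $\mu_{j-1} \le \mu_j/2 + \beta^j$, that is,
    $$
        \frac{\mu_{j-1}}{2^{j-1}} \le \frac{\mu_j}{2^j} + 2 (\beta/2)^j.
    $$
    Since $\mu_L \le c_0 2^L$, we have $\mu_j \le c\, 2^j$ for all $0 \le j \le L$.

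    A vertex of rank $j$ weighs $\alpha^j$, so each label of rank $j$ is used at most $c(2/\alpha)^j$ times. We can thus map $V(H)$ injectively into $V(G)$, preserving labels. If $uv$ is an edge of $H_i$ and both labels are defined at a position $j \equiv i \pmod a$, then $u$ and $v$ lie in the same component of $H_j[V_j]$ and have the same sign there. So their labels agree in class $i$. Every edge of $H$ lies in $b$ of the graphs $H_1, \ldots, H_a$, and hence the map is an embedding.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item If $B$ is doubled in Section \ref{sec:main}, the same calculation shows that one round of coin tosses succeeds with probability at least $1 - 2^{-p}$. The proof therefore gives a randomised polynomial-time embedding algorithm.

\item Pseudoforests enter Sections \ref{sec:main} and \ref{sec:optimal} only through Lemma \ref{lemma:cut}. Both proofs work, with other constants, when $H_1, \ldots, H_a$ come from any hereditary class for which that lemma holds with some constant in place of $2$.

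\item The one case of the three upper bounds in \cite{adjmns} that we have not reproved is the linear bound for $d = 1$ and bounded degree. It follows by squaring the bounded-degree universal graphs for trees of Friedman and Pippenger \cite{friedman87}, because a pseudoforest of bounded degree lies in the square of a tree of bounded degree (see \cite[Lemma 5.3]{adjmns}).

\item Can Theorem \ref{thm:optimal} also be proved by choosing the coordinates independently? One possibility is to move the surplus vertices at an overloaded tuple to tuples of shorter words, since passing to a prefix preserves comparability. We do not know whether this can be made to give the optimal bound.
\end{itemize}

\end{document}
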